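\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Cp}{\mathbf C_p}
\newcommand{\Lp}{\mathbf L_p}
\newcommand{\Qb}{\breve{\mathbf Q}}
\newcommand{\Zb}{\breve{\mathbf Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
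\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Supports of algebraic $p$-adic Hahn series modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J61, 11J81, 11D88, 12H25}

\begin{document}

\begin{abstract}
Wang and Yuan proved that a $p$-adic Hahn series is transcendental over $\Qb_p$ if a suitable multiple of its support is sparse modulo $\Z$. We give the optimal form of this theorem: for every nonzero algebraic series, some positive integer multiple of the support reduces modulo $\Z$ either to $\{0\}$ or to the whole group $\Z[1/p]/\Z$. Without scaling, the support meets each coset of $\Z[1/p]$ either in finitely many classes modulo $\Z$ or in a set of classes of density one. As an application, a series whose support is neither finite nor dense modulo $\Z$ is transcendental.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

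Fix a prime $p$. We write $\Zb_p=W(\overline\F_p)$, $\Qb_p=\Zb_p[1/p]$ and $\Qb_{p,T}=\Qb_p(p^{1/T})$ for $T\ge1$. The valuation and the absolute value on $\Cp$ satisfy $v_p(p)=1$ and $|p|=1/p$. Unless another field is named, ``algebraic'' and ``transcendental'' refer to $\Qb_p$.

\subsection{Supports of $p$-adic algebraic numbers}

The $p$-adic Hahn series are the expressions $f=\sum_{s\in\Q}[f(s)]p^s$, with $f(s)\in\overline\F_p$, whose support $\Supp(f)=\{s\mid f(s)\neq0\}$ is well-ordered. They form a complete algebraically closed field $\Lp$ (cf.\ \cite{Poo}), inside which we take $\Cp$. The following is known about the support of an algebraic series $f$.
\begin{enumerate}
\item By work of Lampert \cite{Lam} and Poonen \cite{Poo}, it lies in $\frac1T\Z[1/p]$ for some $T$, and its accumulation points are rational.
\item Kedlaya \cite{Ked01,Ked17} described $\Cp$ inside $\Lp$, and deduced that the order type of the support is at most $\omega^\omega$.
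\item Extending \cite{WY25}, Wang and Yuan \cite{WY26a} proved that the set $W\subset[0,1)$ of fractional parts of $-T\cdot\Supp(f)$ cannot be \emph{sparse} unless $W=\{0\}$. Sparseness requires the base-$p$ digit sum to be bounded on $W$. It also requires arbitrarily long carry-free sums of elements of maximal digit sum that decompose uniquely modulo $\Z$.
\item For $f$ algebraic over $\Q_p$, they later proved in \cite{WY26b} that the order type is $\omega^\omega$ unless $f$ lies in some $\Qb_{p,T}$. Over $\Q_p$, this excludes every infinite $W$ with bounded digit sums.
\end{enumerate}

A set with bounded digit sums contains only $n^{O(1)}$ of the $p^n$ fractions $m/p^n\in[0,1)$. There is thus a wide gap between the upper bound (1) and the lower bounds (3) and (4).

\begin{question}\label{qu}
Which residue classes modulo $\Z$ does the support of an algebraic series meet?
\end{question}

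\subsection{Main theorem}

The support of $f$ is finite modulo $\Z$ exactly when $f$ lies in some $\Qb_{p,T}$. For every other algebraic series, we show that the upper bound (1) is attained modulo $\frac1T\Z$.

\begin{theorem}[cf.\ Section \ref{sec:main}]\label{thm:A}
Let $f\in\Lp$ be algebraic over $\Qb_p$, with $\Supp(f)$ infinite modulo $\Z$. Then there is an integer $T\ge1$ such that
\[
T\cdot\Supp(f)+\Z=\Z[1/p].
\]
Moreover, there is a constant $c$ with the following property: for all $n\ge0$ and $x\in p^{-n}\Z$, some $s\in\Supp(f)$ with $s\le n+c$ satisfies $Ts\equiv x\pmod\Z$.
\end{theorem}

This answers Question \ref{qu} up to the scaling allowed in \cite{WY26a}. For $f\neq0$ only $\{0\}$ and $\Z[1/p]/\Z$ occur, and both of them do. The coefficient $1$ of $n$ is best possible (Remark \ref{rem:sharp}). Our second theorem needs no scaling.

\begin{theorem}[cf.\ Section \ref{sec:density}]\label{thm:B}
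Let $f\in\Lp$ be algebraic over $\Qb_p$, and let $a\in\Q$ be such that $\Supp(f)\cap(a+\Z[1/p])$ is infinite modulo $\Z$. For every $\varepsilon>0$ there is a constant $H$ such that
\[
\card\{m\in I\mid a+m/p^n\notin\Supp(f)+\Z\}\le\varepsilon\card(I)+H
\]
for all $n\ge0$ and all sets $I$ of at most $p^n$ consecutive integers. In particular, $\Supp(f)$ meets all but $o(p^n)$ of the $p^n$ classes $a+m/p^n+\Z$.
\end{theorem}

\begin{remark}
Exceptions must be allowed in Theorem \ref{thm:B}, because finitely many classes can be removed from the support by subtracting an element of some $\Qb_{p,T}$. We do not know whether the set of exceptional classes is always finite, and our proof gives no rate for the term $o(p^n)$.
\end{remark}

\subsection{Application: transcendence criteria}

\begin{corollary}[cf.\ Section \ref{sec:app}]\label{cor:crit}
Let $f\in\Lp$ and $T\ge1$. Suppose that the set $W\subset[0,1)$ of fractional parts of $-T\cdot\Supp(f)$ is infinite. Then $f$ is transcendental over $\Qb_p$ in each of the following cases:
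\begin{enumerate}
\item $W$ is not dense in $[0,1]$;
\item $W\subset\Z[1/p]$ and $\liminf_n p^{-n}\card(W\cap p^{-n}\Z)<1$.
\end{enumerate}
\end{corollary}

Case (1) contains the main theorem of \cite{WY26a}. It also gives a new proof of the result of \cite{WY26b} that an algebraic series with bounded support has finite support.

\begin{example}
Let $\mathfrak N_p(x)$ be the base-$p$ digit sum of $x$, and let $X$ be the set of $x\in\Z[1/p]\cap[0,1)$ for which it is even. The series $\sum_{x\in X}p^{\mathfrak N_p(x)-x}$ lies in $\Cp$ by Kedlaya's description. Its support has order type $\omega^\omega$ and unbounded digit sums, so the results (1)--(4) above do not decide whether it is algebraic. Since $X$ has density $1/2$, it is transcendental by Corollary \ref{cor:crit}(2).
\end{example}

\subsection{Method}

As in \cite{WY26a}, we group the terms of $f$ by the class of the exponent modulo $\frac1T\Z$. In Section \ref{sec:cover} we attach to $f$ an overconvergent cover of the affine line and one function $\eta_f$ on it. The sum over the class of $-m/(Tq^n)$ is a value of $\psi^n(z^{-m}\eta_f)$, where $\psi$ is Dwork's operator. Section \ref{sec:size} contains the main estimate. Wild ramification makes $z\,d/dz-m$ invertible near infinity on functions of trace zero, and the inverse determines the size of $\psi^n(z^{-m}\eta_f)$ up to a constant factor. This bounds the number of its zeros independently of $n$ and $m$, which gives Theorem \ref{thm:A}.

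Several ideas come from elsewhere. The passage to characteristic $p$ through Witt vectors and Artin--Schreier equations is Kedlaya's \cite{Ked01,Ked17}. The operator $\psi$ and the overconvergence of its fixed vectors belong to Dwork's theory \cite{Dwo60}. The analytic variation in $m$ is in the spirit of the Boyarsky principle \cite{Dwo83,Loe}. The last step of the proof of Theorem \ref{thm:B} is modelled on the density versions of the Skolem--Mahler--Lech theorem \cite{Bez,Met,BGT}.

\section{Preliminaries on Hahn series}

By definition (cf.\ \cite{Poo}), $\Lp$ is the quotient of $\Zb_p((t^\Q))$ by the ideal of the series $\sum a_st^s$ with $\sum_{j\in\Z}a_{s+j}p^j=0$ for all $s$. For $T\ge1$ and $s\in\Q$, put
\[
C_{T,s}(f)=\sum_{j\in\Z}[f(s+j/T)]\,p^{j/T}\in\Qb_{p,T}.
\]
This is nonzero if and only if $\Supp(f)$ meets $s+\frac1T\Z$, and the least common point is then $s+v_p(C_{T,s}(f))$. For any lift $\sum a_st^s$ of $f$ one has
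\begin{equation}\label{eq:lift}
C_{T,s}(f)=\sum_{j\in\Z}a_{s+j/T}\,p^{j/T}.
\end{equation}
Hence $C_{T,s}$ is $\Qb_{p,T}$-linear and continuous. If $T=T_0Q$, then
\begin{equation}\label{eq:refine}
C_{T,s}(f)=\sum_{0\le i<Q}p^{-i/T}\,C_{T_0,s-i/T}(f).
\end{equation}

The isomorphism $\mathcal O_{\Lp^\flat}/t\cong\mathcal O_{\Lp}/p$ identifies $\Lp^\flat=\overline\F_p((t^\Q))$ with the tilt of $\Lp$, and $(t^s)^\sharp=p^s$. Let $\cH$ be the $p$-adic completion of $\Zb_p((t^\Q))$. It consists of the series $\sum a_st^s$ whose support is well-ordered modulo each power of $p$. It is a strict $p$-ring, so $\cH=W(\Lp^\flat)$, with $t^s=[t^s]$. Let $\cH^\dagger$ be the subring of series for which $v_p(a_s)+\kappa s$ is bounded below for some $\kappa>1$.

\begin{lemma}\label{lem:theta}
The projection $\Zb_p((t^\Q))\to\Lp$ extends to a ring homomorphism $\theta\colon\cH^\dagger\to\Lp$. For $\xi=\sum a_st^s=\sum_{n\geq 0}p^n[\xi_n]\in\cH^\dagger$, formula \eqref{eq:lift} holds with $f=\theta(\xi)$, and $\theta(\xi)=\sum p^n\xi_n^\sharp$.
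\end{lemma}

\begin{proof}
Put $w(\xi)=\inf_s(v_p(a_s)+s)$, so that $w(\xi\xi')\ge w(\xi)+w(\xi')$. By \eqref{eq:lift}, the projection satisfies $v_p(\theta(\xi))\ge w(\xi)$. Suppose that $v_p(a_s)+\kappa s\ge-c$ for all $s$. Deleting from $\xi$ the terms with $v_p(a_s)\ge n$ leaves an element of $\Zb_p((t^\Q))$, and the deleted part has $w\ge n-(n+c)/\kappa\to\infty$. So $\theta$ and \eqref{eq:lift} extend by continuity.

The series supported in $s\ge0$ form $W(\mathcal O_{\Lp^\flat})$. On this ring $\theta$ lifts the map $\mathcal O_{\Lp^\flat}\to\mathcal O_{\Lp}/p$, whence $\theta([x])=x^\sharp$, first for $x\in\mathcal O_{\Lp^\flat}$ and then for all $x$. Modulo $p^{n+1}$, the series $\xi$ is supported in $s\ge-(n+c)/\kappa$, so $v_t(\xi_n)\ge-(n+c)/\kappa$. Thus $\sum p^n[\xi_n]$ converges to $\xi$ for $w$.
\end{proof}

\section{The cover attached to an algebraic series}\label{sec:cover}

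In Sections \ref{sec:cover}--\ref{sec:density}, $f$ is an algebraic series whose support is infinite modulo $\Z$. The tame extensions of $\Qb_p$ are the fields $\Qb_{p,T}$ with $p\nmid T$. So we can choose $T_0$ prime to $p$ such that $f$ lies in a finite Galois $p$-extension $L_\infty$ of $K_\infty=\bigcup_n\Qb_{p,T_0p^n}$. Put
\[
G=\Gal(L_\infty/K_\infty),\qquad N=\card(G),\qquad \Tr=\sum_{\sigma\in G}\sigma,\qquad z=t^{-1/T_0}.
\]
Since $f\notin K_\infty$, the conjugates $\sigma(f)$ are not all equal.

\subsection{Characteristic $p$}

\begin{lemma}\label{lem:KG}
There are a power $q$ of $p$ and a $G$-stable subring $\overline R\subset\widehat L_\infty^\flat\subset\Lp^\flat$ with the following properties.
\begin{enumerate}
\item $\overline R$ is a finite \'etale $G$-Galois $\F_q[z]$-algebra, totally ramified at $z=\infty$.
\item $\overline R$ has an $\F_q[z]$-basis $\bar e_1,\dots,\bar e_N$ whose pole orders $d_1,\dots,d_N\geq0$ at infinity are distinct modulo $N$.
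\item Every element of $\overline R$ has the form $\sum a_xz^x$ with $a_x\in\F_q$ and $x\in\Z[1/p]_{\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\widehat K_\infty$ is perfectoid, and its tilt is the completed perfection of $\overline\F_p((1/z))$. Tilting preserves the category of finite extensions \cite[Theorem 3.7]{Sch}. Hence $\widehat L_\infty^\flat$ comes from a $G$-Galois extension of $\overline\F_p((1/z))$ that it contains. By the theorem of Harbater and Katz--Gabber \cite{Har}, \cite[Theorem 1.4.1]{Kat}, every Galois $p$-extension of $\overline\F_p((1/z))$ is the completion at infinity of a finite \'etale Galois $\overline\F_p[z]$-algebra $S$ with the same group.

Nonzero elements of $S$ have nonnegative pole order. All classes modulo $N$ occur, as $S[1/z]$ is dense in the completion. Choose an element of least pole order in each class. By induction on the pole order, these elements form a basis of $S$.

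A central series of $G$ builds $S$ from $\overline\F_p[z]$ by successive equations $X^p-X=g$. Suppose that $g$ has coefficients in a finite field and exponents in $\Z[1/p]_{\ge0}$, and let $g_0$ be its constant term. The roots are then $c+\sum_{n\ge1}(g-g_0)^{1/p^n}$ with $c^p-c=g_0$, and they have the same two properties. So all elements of $S$ have these properties. Take $\F_q$ large enough to contain the coefficients of the basis, of its multiplication table and of the matrices of $G$, and let $\overline R$ be the $\F_q[z]$-span of the basis.
\end{proof}

\subsection{Lifting}

Let $\cW=W(\F_q)$, and let $A\subset\cW[[z]]$ be the ring of series with radius of convergence greater than $1$. Finitely many elements of $pA$ have norm less than $1$ on a disc of radius greater than $1$, where Newton's iteration converges. So $(A,pA)$ is a henselian pair, and finite \'etale $A/p$-algebras lift uniquely to $A$ \cite[Tags 09XI, 09ZS]{Stacks}. Let $R$ be the lift of $\overline R$, with its $G$-action, and lift the $\bar e_l$ to a basis $e_l$.

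The derivation $\nabla=z\,d/dz$ extends uniquely to $R$, and $\nabla R\subset zR$. The map $a(z)\mapsto a(z^q)$ extends uniquely to a lift $\varphi\colon R\to R$ of the $q$-th power map. Both commute with $G$, and $\nabla\varphi=q\varphi\nabla$. By \'etaleness, the $\varphi(e_l)$ again form a basis.

For $0<r\le s$, let $\cA_r$ and $\cA_{[r,s]}$ be the rings of analytic functions over $\Cp$ on $|z|\le p^r$ and on $p^r\le|z|\le p^s$. Finitely many elements of $A$ describe the unit, the multiplication table, the inverse of the discriminant, the actions of $G$, $\nabla$ and $\varphi$ on the basis, and the inverse of the matrix of $\varphi$. Choose a rational $r_1>0$ such that they all lie in $\cA_{r_1}$. For $r\le s\le r_1$ we obtain $G$-Galois algebras with a derivation,
\[
\cB_r=\bigoplus_l\cA_re_l,\qquad\cB_{[r,s]}=\bigoplus_l\cA_{[r,s]}e_l,\qquad
\Big|\sum_{j,l}a_{j,l}z^je_l\Big|_r=\max_{j,l}|a_{j,l}|\,p^{r(j+d_l/N)}.
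\]
For $g\in\cB_s$, the norm $|g|_r$ is nondecreasing in $r\le s$. Put $R_1=R\cap\cB_{r_1}$.

\begin{lemma}\label{lem:y}
After shrinking $r_1$, there is a coordinate $y$ such that the following hold for $0<r\le s\le r_1$.
\begin{enumerate}
\item $\cB_{[r,s]}$ is the ring of Laurent series in $y$ converging on $p^{r/N}\le|y|\le p^{s/N}$, and $|\cdot|_r$ is the Gauss norm on $|y|=p^{r/N}$. The elements of $R_1$ have coefficients in $\cW$.
\item $|\sigma g-g|_r\le p^{-r/N}|g|_r$ for all $\sigma\in G$ and $g\in\cB_{[r,r]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the ring of Laurent series in $y$ over $\cW$ that converge on some annulus $1<|y|\le\rho$. Like $A$, it is henselian along $p$. We identify $\Gamma/p=\F_q((1/y))$ with the completion of $\overline R$ at infinity. If the reduction of $g\in\Gamma$ has pole order at most $j$, then $|g|\le|y|^j$ on all circles close to $|y|=1$. Indeed, the coefficients of higher degree are divisible by $p$ and decay exponentially.

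A lift of $z$ to $\Gamma$ therefore defines a map $A\to\Gamma$, which extends to $R\to\Gamma$ by Hensel's lemma. Apply the previous observation to $z$ and to the $e_l$, minus their leading terms. For small $r_1$ we get
\[
z^je_l=c_{j,l}\,y^{Nj+d_l}(1+\epsilon_{j,l}),\qquad c_{j,l}\in\cW^\times,\quad|\epsilon_{j,l}|\le|y|^{-1}\ \text{ on }1<|y|\le p^{r_1/N},
\]
for all $j\in\Z$ and all $l$. Each integer is uniquely of the form $Nj+d_l$. So the operator $y^{Nj+d_l}\mapsto c_{j,l}^{-1}z^je_l$ differs from the identity by an operator of norm less than $1$, and is an isometric automorphism for each Gauss norm. This proves (1).

Since $G$ is a $p$-group and the cover is totally ramified, $\sigma\bar e_l-\bar e_l$ has pole order less than $d_l$. This gives (2) for $g=e_l$, and hence for all $g$.
\end{proof}

By convexity, each $a\in A\cap\cA_{r_1}$ satisfies $|a|_r\le p^{cr}$ on $(0,r_1]$ for some $c$. Shrinking $r_1$ once more, we may thus assume that
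\begin{equation}\label{eq:nabla}
|\nabla g|_r\le p^{1/2}|g|_r\qquad(0<r\le r_1).
\end{equation}

Since the $\varphi(e_l)$ form a basis, each $g\in\cB_{[r/q^n,s/q^n]}$ has a unique expansion
\[
g=\sum_{0\le m<q^n}z^m\varphi^n(\psi_{n,m}g),\qquad\psi_{n,m}g\in\cB_{[r,s]},
\]
where $\varphi$ is extended $\Cp$-linearly. Moreover, $g\in\cB_{s/q^n}$ if and only if all $\psi_{n,m}g$ lie in $\cB_s$. The same expansion exists in $R$ and in its $p$-adic completion $\widehat R$. The operators $\psi_{n,m}$ commute with $G$ and satisfy
\begin{equation}\label{eq:rules}
\psi_{n,m}\nabla=(q^n\nabla+m)\psi_{n,m},\qquad
\psi_{b,i}\psi_{n,m}=\psi_{n+b,m+iq^n},\qquad
\psi_{n,m}z^j=\psi_{n,m-j}\quad(0\le j\le m).
\end{equation}
We also have
\begin{equation}\label{eq:frob}
|g|_{r/q^n}\asymp\max_m|\psi_{n,m}g|_r,
\end{equation}
with constants independent of $g$, $n$ and $r\le r_1$. Indeed, for $n=1$ the two sides differ by a factor of at most $p^{cr}$, by the bounds on the matrix of $\varphi$ and on its inverse. Iterating, we lose at most $p^{cr(1+1/q+\cdots)}$.

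From now on, constants implied by $\ll$ and $\asymp$ never depend on $n$, $m$, or the parameter $\alpha\in\Z_p$ introduced below.

\subsection{A formula for the sums over residue classes}

By \'etaleness, the inclusion $\overline R\subset\widehat L_\infty^\flat$ lifts uniquely to a $\cW$-algebra map $\iota\colon\widehat R\to W(\widehat L_\infty^\flat)\subset\cH$ with $\iota(z)=[z]$. By uniqueness, $\iota$ is $G$-equivariant and takes $\varphi$ to the $q$-Frobenius. By uniqueness and Lemma \ref{lem:KG}(3), it has the form
\[
\iota(h)=\sum_{x\in\Z[1/p]_{\ge0}}a_x(h)z^x,\qquad a_x(h)\in\cW,
\]
and then $\iota(\varphi h)=\sum a_x(h)z^{qx}$.

\begin{lemma}\label{lem:u}
There is an element $u\in R_1$ such that, for $h\in R$ and $0\le m<q^n$,
\begin{equation}\label{eq:kernel}
\sum_{j\ge0}a_{m/q^n+j}(h)\,z^j=\Tr(h\,\psi_{n,m}u).
\end{equation}
It satisfies $\psi_{1,0}u=u$ and $\Tr u=1$. Moreover $R/zR\cong\cW^N$, and the $\sigma u$ reduce to the $N$ primitive idempotents of this ring.
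\end{lemma}

\begin{proof}
Write $\pi_{n,m}(h)$ for the left side of \eqref{eq:kernel}. The map $\pi_{0,0}\colon\widehat R\to\widehat A$ is $\widehat A$-linear, and the trace form is perfect. So $\pi_{0,0}(h)=\Tr(hu)$ for a unique $u\in\widehat R$. Then
\[
\sum_mz^m\varphi^n(\pi_{n,m}(h))=\pi_{0,0}(\varphi^nh)=\Tr(u\,\varphi^nh)=\sum_mz^m\varphi^n\big(\Tr(h\,\psi_{n,m}u)\big),
\]
which is \eqref{eq:kernel}. Since $\pi_{1,0}=\pi_{0,0}$, we get $\psi_{1,0}u=u$. Taking $h=1$ gives $\Tr u=1$. The map $a_0$ is a $\cW$-algebra homomorphism $R/zR\to\cW$, so this Galois algebra is split. As $\Tr(hu)\equiv a_0(h)\pmod z$, the element $u$ reduces to the idempotent belonging to $a_0$.

It remains to prove that $u\in\cB_{r_1}$. Given $k$, choose a finite $\cW$-combination $h$ of the $z^je_l$ with $u\equiv h\pmod{p^k}$. Then $u\equiv\psi_{n,0}h\pmod{p^k}$ for all $n$. For large $n$ we have $|h|_{r_1/q^n}\le2$, so \eqref{eq:frob} bounds $|\psi_{n,0}h|_{r_1}$ independently of $k$. Hence the terms of $u$ are bounded for $|\cdot|_{r_1}$. It follows that $u\in\cB_{r_1/q}$, and so $u=\psi_{1,0}u\in\cB_{r_1}$.
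\end{proof}

Put
\[
u^\circ=u-1/N,\qquad U=\Cp[G]\,u^\circ\subset\cB_{r_1},\qquad\eta_f=\sum_{\sigma\in G}\sigma(f)\cdot\sigma u^\circ\in U.
\]
Every $\eta\in U$ has trace zero and satisfies $\psi_{1,0}\eta=\eta$. If $\bar c$ is the mean of scalars $c_\sigma$, then $\sum c_\sigma\,\sigma u^\circ=\sum(c_\sigma-\bar c)\,\sigma u$. So Lemma \ref{lem:u} gives
\begin{equation}\label{eq:U}
U\cap z\cB_{r_1}=0,\qquad\eta_f\ne0.
\end{equation}

\begin{proposition}\label{prop:formula}
One has $\Supp(f)\subset\frac1{T_0}\Z[1/p]$. For all large $b$, with $T=T_0q^b$, there is a $\Cp$-point $P_T$ of $\cB_{r_1}$ above $z=p^{-1/T}$ such that
\[
C_{T,-m/(Tq^n)}(f)=(\psi_{n,m}\eta_f)(P_T)\qquad(0<m<q^n).
\]
\end{proposition}

\begin{proof}
Let $h\in R_1$. By \eqref{eq:frob} and \eqref{eq:kernel}, the numbers $v_p(a_x(h))-r_1x$ are bounded below. So for $T>1/r_1$ we have a ring homomorphism
\[
\theta_T\colon R_1\to\Lp,\qquad\theta_T(h)=\theta\Big(\sum_xa_x(h)t^{-x/T}\Big).
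\]
The argument of $\theta$ is the image of $\iota(h)$ under the $(-b)$-th power of the $q$-Frobenius. By Lemma \ref{lem:theta}, $\theta_T$ therefore takes values in $\widehat L_\infty$ and is $G$-equivariant. On $A\cap\cA_{r_1}$ it is evaluation at $p^{-1/T}$. Thus $e_l\mapsto\theta_T(e_l)$ defines a point $P_T$ above $p^{-1/T}$, and the $\theta_T(e_l)$ are algebraic. They lie in $L_\infty$, since this henselian field of characteristic zero is algebraically closed in its completion.

The determinant $\det(\sigma e_l)$ is a unit of $R_1$. Hence $\det(\sigma\theta_T(e_l))\neq0$, and the $\theta_T(e_l)$ form a basis of $L_\infty$ over $K_\infty$. Their $\Qb_{p,T}$-span increases with $b$, because $\theta_T(e_l)=\theta_{qT}(\varphi e_l)$. So for all large $b$ we can write $f=\sum_lc_l\theta_T(e_l)$ with $c_l\in\Qb_{p,T}$. The assertion on the support now follows from \eqref{eq:lift}. By \eqref{eq:lift} and \eqref{eq:kernel},
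\[
C_{T,-m/(Tq^n)}(f)=\sum_lc_l\sum_\sigma\theta_T(\sigma e_l)\,\theta_T(\sigma\psi_{n,m}u)=\sum_\sigma\sigma(f)\,(\sigma\psi_{n,m}u)(P_T).
\]
Finally, $\psi_{n,m}u=\psi_{n,m}u^\circ$ for $m\ne0$.
\end{proof}

\section{The size of $\psi_{n,m}\eta$}\label{sec:size}

We write $\cB^\circ_r$ and $\cB^\circ_{[r,s]}$ for the kernels of $\Tr$, and $\Pi=1-\Tr/N$ for the projection onto them. For $\alpha\in\Z_p$, put $\nabla_\alpha=\nabla-\alpha$.

\begin{lemma}\label{lem:inverse}
For $\alpha\in\Z_p$ and $0<r\le s\le r_1$, the operator $\nabla_\alpha$ is bijective on $\cB^\circ_{[r,s]}$. There is a constant $c_0$, depending only on $N$ and $p$, such that $|\nabla_\alpha^{-1}g|_\rho\le c_0\rho^{-1}|g|_\rho$ for all $g\in\cB^\circ_{[r,s]}$ and $\rho\in[r,s]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:y}, $\sigma y=y(1+\epsilon)$ with $|\epsilon|_\rho\le p^{-\rho/N}$. Since $|\binom ji|\le i\,|j|$ for $j\in\Z$ and $i\ge1$, we have
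\[
|\sigma y^j-y^j|_\rho\le|jy^j|_\rho\,\max_{i\ge1}\,i\,p^{-i\rho/N}\ll\rho^{-1}|jy^j|_\rho.
\]
Hence $|\sigma g-g|_\rho\ll\rho^{-1}|y\,dg/dy|_\rho$ for every $g$. The identity $z=(dz/dy)\nabla y$ shows that $\nabla y$ is a unit and that
\[
\Big|y\frac{dg}{dy}\Big|_\rho=\Big|\frac yz\frac{dz}{dy}\Big|_\rho|\nabla g|_\rho\le|\nabla g|_\rho .
\]
If $\Tr g=0$, then $Ng=\sum_\sigma(g-\sigma g)$, and so $|g|_\rho\le c_0\rho^{-1}|\nabla g|_\rho$. Thus $\nabla$ is injective on $\cB^\circ_{[r,s]}$, with closed image.

As $\nabla y$ is a unit, the elements $(\sigma-1)(y^{j-1}\nabla y)$ span a dense subspace of $\cB^\circ_{[r,s]}$. Such an element is $\nabla h$, where $h=(\sigma y^j-y^j)/j$ if $j\ne0$ and $h=\log(\sigma y/y)$ if $j=0$. It is then also $\nabla\Pi h$. So $\nabla$ is surjective.

The case $\alpha\in\Z$ follows from $\nabla_\alpha=z^\alpha\nabla z^{-\alpha}$. The general case follows from the series
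\begin{equation}\label{eq:resolvent}
\nabla_\beta^{-1}=\sum_{j\ge0}(\beta-\alpha)^j\,\nabla_\alpha^{-j-1}\qquad(|\beta-\alpha|<r/c_0).\qedhere
\end{equation}
\end{proof}

For $g=\sum a_{j,l}z^je_l$, write $g=g^++g^-$, where $g^-$ is the sum of the terms with $j<0$. Then $|g|_r=\max(|g^+|_r,|g^-|_r)$, and
\begin{equation}\label{eq:minus}
|g^-|_s\ll|g^-|_r\qquad\text{uniformly for }0<r\le s\le r_1.
\end{equation}

Let $\eta\in\cB^\circ_{r_1}$ and $g=\nabla_\alpha^{-1}\eta$. This function lies in $\cB_{[r,r_1]}$ for every $r>0$. By \eqref{eq:rules},
\begin{equation}\label{eq:comp}
(q^n\nabla+m-\alpha)\,\psi_{n,m}g=\psi_{n,m}\eta.
\end{equation}
If $m\not\equiv\alpha\pmod{q^n}$, then by \eqref{eq:nabla} the operator on the left is invertible both on $\cB_{r_1}$ and on $\cB_{[r,r_1]}$. Therefore
\begin{equation}\label{eq:holo}
\psi_{n,m}g\in\cB_{r_1}\qquad\text{if }m\not\equiv\alpha\pmod{q^n}.
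\end{equation}

\begin{lemma}\label{lem:nonzero}
If $0\ne\eta\in U$, then $\inf_{\alpha\in\Z_p}|(\nabla_\alpha^{-1}\eta)^-|_{r_1}>0$.
\end{lemma}

\begin{proof}
The function $\alpha\mapsto(\nabla_\alpha^{-1}\eta)^-$ is continuous by \eqref{eq:resolvent}, so it suffices to show that it has no zero. Suppose that $\alpha$ is a zero, and put $g=\nabla_{q\alpha}^{-1}\eta$. Since $\psi_{1,0}\eta=\eta$, equation \eqref{eq:comp} gives $\psi_{1,0}g=q^{-1}\nabla_\alpha^{-1}\eta\in\cB_{r_1}$. The other $\psi_{1,m}g$ lie in $\cB_{r_1}$ by \eqref{eq:holo}. Hence $g^-=0$, so $q\alpha$ is also a zero.

By iteration and continuity, $0$ is a zero. Then $\eta\in\nabla\cB_{r_1}\subset z\cB_{r_1}$, contrary to \eqref{eq:U}.
\end{proof}

\begin{proposition}\label{prop:size}
Fix $0\ne\eta\in U$, a number $r\in(0,r_1]$ and an integer $b\ge0$. For all $n\geq 0$, $0\le m<q^n$ and $0\le i<q^b$, one has
\[
q^{-n}\ll|\psi_{n,m}\eta|_{r_1}\ll|\psi_{b,i}\psi_{n,m}\eta|_r .
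\]
In particular, taking $b=0$, one has $|\psi_{n,m}\eta|_{r_1}\asymp|\psi_{n,m}\eta|_r$.
\end{proposition}

\begin{proof}
Let $\alpha=m+q^n\beta$ with $\beta\in\Z_p$, and put $g=\nabla_\alpha^{-1}\eta$. We claim that for each fixed $r$,
\begin{equation}\label{eq:key}
|\psi_{n,m}\eta|_r\asymp q^{-n}|g^-|_{r/q^n}.
\end{equation}
By \eqref{eq:comp}, $\psi_{n,m}\eta=q^n\nabla_\beta\psi_{n,m}g$. So Lemma \ref{lem:inverse} and \eqref{eq:nabla} give $|\psi_{n,m}\eta|_r\asymp q^{-n}|\psi_{n,m}g|_r$. By \eqref{eq:holo}, $g^-=(z^m\varphi^n\psi_{n,m}g)^-$. Hence \eqref{eq:frob} gives
\[
|g^-|_{r/q^n}\ll|\psi_{n,m}g|_r\ll|g|_{r/q^n}.
\]
On the other hand, Lemma \ref{lem:inverse}, Lemma \ref{lem:nonzero} and \eqref{eq:minus} give
\[
|g^+|_{r/q^n}\le|g|_{r_1}\ll1\ll|g^-|_{r_1}\ll|g^-|_{r/q^n}.
\]
This proves \eqref{eq:key}, and also the first inequality of the proposition.

For the second, take $\alpha=m+iq^n$. Apply \eqref{eq:key} to $(n,m,r_1)$ and to $(n+b,\alpha,r)$, with the same function $g$. By \eqref{eq:minus},
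\[
|\psi_{n,m}\eta|_{r_1}\asymp q^{-n}|g^-|_{r_1/q^n}\ll q^{-n-b}|g^-|_{r/q^{n+b}}\asymp|\psi_{b,i}\psi_{n,m}\eta|_r.\qedhere
\]
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $L$ be the finite extension of $\Qb_p$ generated by the $\sigma(f)$, and let $\frac1{e_L}\Z$ be its value group. For $0<m<q^n$, write
\[
F=\psi_{n,m}\eta_f=\sum_{j\in\Z}c_jy^j .
\]
The $c_j$ lie in $L$ by Lemma \ref{lem:y}. The function
\[
r\longmapsto\log_p|F|_r=\max_j\big(jr/N-v_p(c_j)\big)
\]
is convex and nondecreasing on $(0,r_1]$. By Proposition \ref{prop:size}, it is finite and increases by $O(1)$ between $r_1/2$ and $r_1$. So there is a number $J$, independent of $n$ and $m$, such that every index $j$ attaining the maximum at some $r\le r_1/2$ satisfies $0\le j\le J$.

Fix $T=T_0q^b$ as in Proposition \ref{prop:formula}, with $T\geq 2/r_1$ and $NT>Je_L$. If two indices $j\neq j'$ attained the maximum at $r=1/T$, then $(j-j')/(NT)$ would lie in $\frac1{e_L}\Z$, which is impossible. Thus a single term of $F$ dominates at $P_T$, and
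\[
|C_{T,-m/(Tq^n)}(f)|=|F(P_T)|=|F|_{1/T}\gg q^{-n}.
\]
Hence $\Supp(f)$ contains a point $s\le n\log_pq+O(1)$ with $Ts\equiv-m/q^n\pmod\Z$. Since $\log_pq$ is a fixed integer, this proves the second assertion of the theorem for all $x\notin\Z$.

Every $x\in p^{-n}\Z$ is congruent modulo $\Z$ to $px'$ for some $x'\in p^{-n-1}\Z\setminus\Z$. So after replacing $T$ by $pT$, the assertion holds for all $x$. The inclusion $T\cdot\Supp(f)\subset\Z[1/p]$ is part of Proposition \ref{prop:formula}.
\end{proof}

\begin{remark}\label{rem:sharp}
The bound $n+c$ cannot be replaced by $\lambda n+c$ with $\lambda<1$. Take $T_0=1$, $q=p$ and $R=A[X]/(X^p-X-z)$, and let $f$ generate the corresponding extension of $K_\infty$. Then $u\,dz/dX$ is a power series in $X$ with radius of convergence greater than $1$. So is its primitive $g$, and $zu=\nabla g$. By \eqref{eq:rules} and \eqref{eq:frob}, for large $n$ the function
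\[
z\,\psi_{n,p^n-1}u=\psi_{n,0}(zu)=p^n\nabla\psi_{n,0}g
\]
has norm $O(p^{-n})$ in $\cB_{r_1}$. So, for every large power $T$ of $p$, each $s\in\Supp(f)$ with $Ts\equiv p^{-n}\pmod\Z$ satisfies $s\ge n-O(1)$. No other $T$ does better: a bound $\lambda n+O(1)$ passes from $T$ to its multiples and, as $\Supp(f)\subset\Z[1/p]$, to their $p$-parts.
\end{remark}

\section{Density of the support without scaling}\label{sec:density}

Fix $r=r_1/2$ and $T=T_0Q>1/r$, where $Q=q^b$ is as in Proposition \ref{prop:formula}. Fix also $0\le i_0<Q$, and put $\cM=\cB_r^\circ$.

By \eqref{eq:refine}, $Q\cdot C_{T_0,s-i_0/T}(f)$ is the trace of $p^{i_0/T}C_{T,s}(f)$ from $\Qb_{p,T}$ to $\Qb_{p,T_0}$. For each $\zeta$ with $\zeta^Q=1$, choose a continuous automorphism of $\Cp$ over $\Qb_{p,T_0}$ that multiplies $p^{-1/T}$ by $\zeta$, taking the identity for $\zeta=1$. Apply these automorphisms to the formula of Proposition \ref{prop:formula}. The functions $\sigma\psi_{n,m}u$ are defined over $\cW$, so we obtain
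\begin{equation}\label{eq:ell}
C_{T_0,-(i_0+m/q^n)/T}(f)=\ell(\psi_{n,m}u^\circ)\quad(0<m<q^n),\qquad
\ell(g)=\sum_{\zeta^Q=1}(\Lambda_\zeta g)(P_\zeta).
\end{equation}
Here $P_\zeta$ is a point above $\zeta p^{-1/T}$, the $\Lambda_\zeta$ lie in $\Cp[G]$, and $\Lambda_1u^\circ=Q^{-1}p^{i_0/T}\eta_f\ne0$. The functional $\ell$ is continuous on $\cM$. We must show that the sets
\[
Z_n=\{0<m<q^n\mid\ell(\psi_{n,m}u^\circ)=0\}
\]
are small.

\subsection{A multiplicity estimate}

\begin{lemma}\label{lem:mult}
There is an integer $j_0$ such that $\max_{0\le j\le j_0}|\ell(\nabla^j\psi_{n,m}u^\circ)|\gg q^{-n}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:u} and \'etaleness, there is an $A$-algebra map $R\to\cW[[z]]$, and it takes $\varphi$ to $z\mapsto z^q$. It extends to a Taylor expansion $\cB_r\to\Cp[[z]]$, $g\mapsto g(z)$. This map is injective, because $\cB_r$ is a domain (Lemma \ref{lem:y}) and is finite over $\cA_r$.

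Consider also the ring homomorphisms
\[
\tau_\zeta\colon\cB_r\to\Cp[[X]],\qquad\tau_\zeta(g)=\sum_{j\ge0}(\nabla^jg)(P_\zeta)\frac{X^j}{j!}.
\]
On $\cA_r$, the map $\tau_1$ is injective and $\tau_\zeta(a(z))=\tau_1(a(\zeta z))$. The field generated by the images of all the $\tau_\zeta$ is finite over the fraction field of $\tau_1(\cA_r)$. So it embeds into an algebraic closure of $\Cp((z))$ by a map extending $\tau_1^{-1}$. The composite of this embedding with $\tau_\zeta$ is one of the $N$ extensions of $a(z)\mapsto a(\zeta z)$ to $\cB_r$. It is therefore $g\mapsto(\sigma_\zeta g)(\zeta z)$ for some $\sigma_\zeta\in G$. Separating the exponents of $z$ modulo $Q$, we conclude that for any $g_\zeta\in\cB_r$,
\begin{equation}\label{eq:cont}
\sum_\zeta\tau_\zeta(g_\zeta)=0\quad\Longrightarrow\quad\psi_{b,i}\Big(\sum_\zeta\zeta^i\sigma_\zeta g_\zeta\Big)=0\quad\text{for all }0\le i<Q.
\end{equation}

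Put $\eta_i=\sum_\zeta\zeta^i\sigma_\zeta\Lambda_\zeta u^\circ\in U$ and $\mu_{n,m}=\max_\zeta|\psi_{n,m}\Lambda_\zeta u^\circ|_{r_1}$. Fourier inversion and Proposition \ref{prop:size} give
\begin{equation}\label{eq:mu}
q^{-n}\ll\mu_{n,m}\ll\max_i|\psi_{n,m}\eta_i|_{r_1}\ll\max_i|\psi_{b,i}\psi_{n,m}\eta_i|_r .
\end{equation}
If the lemma is false, there is a sequence of pairs $(n,m)$ along which $|\ell(\nabla^j\psi_{n,m}u^\circ)|/\mu_{n,m}\to0$ for every $j$. Multiply each tuple $(\psi_{n,m}\Lambda_\zeta u^\circ)_\zeta$ by a power of $p$ so that its norm at $r_1$ lies in $[1,p]$. Its coefficients in the basis $z^je_l$ lie in a fixed finite-dimensional $\Q_p$-subspace of $\Cp$, which is locally compact. So a subsequence converges coefficientwise, and hence in $\cB_r$, to a tuple $(g_\zeta)_\zeta$. This tuple satisfies the hypothesis of \eqref{eq:cont}. By \eqref{eq:mu} it does not satisfy the conclusion, a contradiction.
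\end{proof}

\subsection{The quotients $J_\alpha$}

Put $k=j_0+2$. For $\alpha\in\Z_p$ and $g\in\cM$, let
\[
J_\alpha=\cM/\nabla_\alpha^k\cM,\qquad\widehat g(\alpha)=(\nabla_\alpha^{-k}g)^-.
\]
The continuous map $g\mapsto\widehat g(\alpha)$ has kernel $\nabla_\alpha^k\cM$, and we use it to embed $J_\alpha$ in $\cB_{[r,r]}$. By \eqref{eq:resolvent}, there is a partition of $\Z_p$ into finitely many discs, independent of $g$, on each of which $\widehat g$ is a convergent power series in $\alpha$.

\begin{lemma}\label{lem:dim}
The dimension of $J_\alpha$ is finite and bounded independently of $\alpha$.
\end{lemma}

\begin{proof}
Let $g\in\cM$ and $h=\nabla_\alpha^{-k}g$. The element $g'=\nabla_\alpha^k\Pi h^-=g-\nabla_\alpha^k\Pi h^+$ lies in $\cM$, and $\widehat{g'}(\alpha)=h^-$. By Lemma \ref{lem:inverse},
\[
|h^-|_{r/2}\ll|g'|_{r/2}\le|g'|_r\ll|h^-|_r,
\]
uniformly in $g$. So there is a fixed $j_1$ such that $h^-$, if nonzero, involves some $z^je_l$ with $-j_1\le j<0$. Hence $\dim J_\alpha\le Nj_1$.
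\end{proof}

\begin{lemma}\label{lem:stable}
For $\alpha\in\Z_p$ and every integer $\delta\ge1$, the image of $\Cp[z^\delta]\,u^\circ$ in $J_\alpha$ is stable under $\nabla$.
\end{lemma}

\begin{proof}
Let $\cA'\subset\cA_r$ be the ring of series in $z^\delta$. It is a principal ideal domain, and $\cM$ is a finite $\cA'$-module. Let $V$ be the dual of $J_\alpha$. Its elements are continuous functionals on $\cM$, and $\mathsf n\lambda=\lambda\circ\nabla_\alpha$ defines a nilpotent operator on $V$. Consider the $\cA'$-submodule
\[
\cK=\Big\{\sum_i\lambda_i\otimes g_i\ \Big|\ \sum_i\lambda_i(ag_i)=0\text{ for all }a\in\cA'\Big\}\subset V\otimes\cM .
\]
It is stable under $D=1\otimes\nabla-\mathsf n\otimes1$, because $a\nabla g-\nabla_\alpha(ag)=-(\nabla_\alpha a)g$.

For each $j$ we have $\cB_r/z^{\delta j}\cong(\Cp[z]/z^{\delta j})^N$, with $\nabla$ acting as $z\,d/dz$. So $1\otimes\nabla$ is semisimple on $V\otimes\cM/z^{\delta j}\cM$. By the Jordan decomposition, $\mathsf n\otimes1$ is a polynomial in $D$ on this space. Hence the image of $(\mathsf n\otimes1)\cK$ in $\mathcal Q=(V\otimes\cM)/\cK$ lies in $\bigcap_jz^{\delta j}\mathcal Q$.

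The operator $D$ satisfies the Leibniz rule on $\mathcal Q$. It therefore preserves the torsion submodule, whose annihilator is thus a nonzero $\nabla$-stable ideal of $\cA'$. A generator of this ideal divides its own image under $\nabla$, so it can vanish only at $z=0$. Hence the torsion of $\mathcal Q$ is killed by a power of $z^\delta$, and $\bigcap_jz^{\delta j}\mathcal Q=0$. This shows that $(\mathsf n\otimes1)\cK\subset\cK$.

If $\lambda\in V$ kills $\Cp[z^\delta]u^\circ$, then $\lambda\otimes u^\circ\in\cK$ by continuity. So $\mathsf n\lambda$ also kills $\Cp[z^\delta]u^\circ$. The lemma follows by duality.
\end{proof}

\subsection{Counting the exceptional classes}

\begin{proposition}\label{prop:count}
For every $\varepsilon>0$ there is a constant $H$ such that $\card(Z_n\cap I)\le\varepsilon\card(I)+H$ for all $n$ and all finite intervals $I\subset\Z$.
\end{proposition}

\begin{proof}
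Otherwise there are $n_\nu\to\infty$ and intervals $I_\nu$, of length tending to infinity, such that $\card(Z_{n_\nu}\cap I_\nu)\ge\varepsilon\card(I_\nu)$. For a finite set $E\subset\Z_{\ge0}$ containing $0$, put
\[
Z_\nu(E)=\{m\in I_\nu\mid m-E\subset Z_{n_\nu}\},\qquad d(E)=\limsup_\nu\frac{\card Z_\nu(E)}{\card I_\nu}.
\]
Then $d(\{0\})>0$. If $d(E)>0$, then along a subsequence a positive proportion of the gaps between consecutive elements of $Z_\nu(E)$ are at most $4/d(E)$. One gap length $\delta\geq1$ occurs with positive proportion, and then $d(E\cup(E+\delta))>0$.

For any finite $E\subset\Z_{\geq 0}$, let $S_E(\alpha)\subset J_\alpha$ be the span of the $z^iu^\circ$ with $i\in E$. The minors of the vectors $\widehat{z^iu^\circ}(\alpha)$ are analytic on each disc of our partition. By Strassmann's theorem, $\dim S_E(\alpha)$ equals its maximum on the disc for all but finitely many $\alpha$. Let $\rho(E)$ be the sum of these maxima over the discs. By Lemma \ref{lem:dim}, we can choose $E$ with $\rho(E)$ maximal subject to $d(E)>0$. Take $\delta$ as above.

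By maximality, $S_{E+\delta}(\alpha)\subset S_E(\alpha)$ for all but finitely many $\alpha$. Multiplication by $z^\delta$ induces a map $J_\alpha\to J_{\alpha+\delta}$, which sends $S_{E'}(\alpha)$ onto $S_{E'+\delta}(\alpha+\delta)$ for every $E'$. So, for $\alpha$ outside a countable set, $S_{E+(i+1)\delta}(\alpha)\subset S_{E+i\delta}(\alpha)$ for all $i\geq 0$. For such $\alpha$, the space $S_E(\alpha)$ contains the image of $\Cp[z^\delta]u^\circ$. By Lemma \ref{lem:stable}, it contains the image of $\nabla_\alpha^ju^\circ$ for every $j$.

The finitely many points where $\dim S_E$ drops have a compact open neighbourhood in $\Z_p$ of Haar measure less than $d(E)$. For infinitely many $\nu$, we can therefore choose $m_\nu\in Z_\nu(E)$ outside this neighbourhood. After passing to a subsequence, the $m_\nu$ converge to a point $\alpha_0$ where $\dim S_E$ does not drop.

Near $\alpha_0$, Cramer's rule expresses the image of $\nabla_\alpha^ju^\circ$ as a combination of the $z^iu^\circ$, $i\in E$, with coefficients $c_{i,j}(\alpha)$ continuous in $\alpha$. The relation holds outside a countable set, and so by continuity for all $\alpha$ near $\alpha_0$. Thus
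\[
\nabla_\alpha^ju^\circ=\sum_{i\in E}c_{i,j}(\alpha)z^iu^\circ+\nabla_\alpha^kh_{j,\alpha}\qquad(0\le j\le j_0),
\]
where $h_{j,\alpha}\in\cM$, and $|h_{j,\alpha}|_r\ll1$ by Lemma \ref{lem:inverse}.

Take $\alpha=m=m_\nu$ and $n=n_\nu$, and apply $\ell\circ\psi_{n,m}$. The sum over $E$ contributes zero, since $m-E\subset Z_n$. By \eqref{eq:rules} we obtain
\[
q^{nj}\,\ell(\nabla^j\psi_{n,m}u^\circ)=q^{nk}\,\ell(\nabla^k\psi_{n,m}h_{j,m}).
\]
By \eqref{eq:frob}, this gives $|\ell(\nabla^j\psi_{n,m}u^\circ)|\ll q^{-n(k-j)}\le q^{-2n}$ for all $j\le j_0$. For large $\nu$ this contradicts Lemma \ref{lem:mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Multiplying by $p^{-a}$, we may assume that $a=0$. By Proposition \ref{prop:formula}, the support lies in $\frac1{T'}\Z[1/p]$ for some $T'$ prime to $p$. Each character $\chi\colon\Q/\Z[1/p]\to\overline\F_p^\times$ defines an automorphism $p^s\mapsto[\chi(s)]p^s$ of $\Lp$ over $\Qb_p$. Extend each character of $\frac1{T'}\Z[1/p]/\Z[1/p]$ to such a $\chi$, and average the images of $f$. The result is the part of $f$ supported on $\Z[1/p]$, which is therefore algebraic. We replace $f$ by this part and apply the preceding constructions to it.

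Use \eqref{eq:ell} and Proposition \ref{prop:count} for each of the $Q$ values of $i_0$. It follows that the sets
\[
Y_{n'}=\{0\le m'<q^{n'}\mid C_{T_0,-m'/(T_0q^{n'})}(f)=0\}
\]
also satisfy the conclusion of Proposition \ref{prop:count}.

Given $n$, let $n'$ be least with $p^n\mid q^{n'}$, and put $\Delta=T_0q^{n'}/p^n\le T_0q$. Since $\Supp(f)\subset\Z[1/p]$ and $p\nmid T_0$, the support meets $m/p^n+\Z$ if and only if it meets $m/p^n+\frac1{T_0}\Z$. So $m$ is exceptional if and only if the residue of $-\Delta m$ modulo $q^{n'}$ lies in $Y_{n'}$. As $m$ runs over $I$, the integers $-\Delta m$ lie in an interval of length at most $\Delta\card(I)\le T_0q^{n'}$. Modulo $q^{n'}$, this interval splits into at most $T_0+1$ intervals. The theorem follows.
\end{proof}

\section{Application: transcendence criteria}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
Suppose that $f$ is algebraic. Its support is infinite modulo $\Z$ and meets only finitely many cosets of $\Z[1/p]$, so Theorem \ref{thm:B} applies to some $a$. A fixed arc of $\mathbf R/\Z$ contains $\gg p^n$ consecutive classes $a+m/p^n$ for large $n$, and so it meets the support. Thus $\Supp(f)$ is dense modulo $\Z$, and so is $-T\cdot\Supp(f)$. This excludes case (1).

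In case (2) we have $Ta\in\Z[1/p]$, and we can change $a$ within its coset so that $Ta\in\Z$. Multiplication by $-T$ then maps the classes $a+m/p^{n+v_p(T)}$ onto $p^{-n}\Z/\Z$. By Theorem \ref{thm:B}, $W$ omits only $o(p^n)$ elements of $p^{-n}\Z\cap[0,1)$, a contradiction.
\end{proof}

\begin{remark}
A sparse set $W\ne\{0\}$ is infinite, because a nonzero number occurs at most $p-1$ times in a carry-free sum. If its digit sums are at most $c$, it avoids the interval of numbers whose first $c+1$ digits equal $1$. So Corollary \ref{cor:crit}(1) contains the main theorem of \cite{WY26a}.

If $\Supp(f)$ is bounded and infinite, its fractional parts form an infinite well-ordered set, which cannot be dense. So $f$ is transcendental, as was proved over $\Q_p$ in \cite{WY26b}.
\end{remark}

Finally, the terms of an algebraic series in any one arc modulo $\Z$ determine it up to finitely many classes.

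\begin{corollary}
Let $f,g\in\Lp$ be algebraic over $\Qb_p$, and let $I\subset\mathbf R$ be a nonempty open interval. If $f(s)=g(s)$ for all rational $s\in I+\Z$, then $f-g\in\Qb_{p,T}$ for some $T$.
\end{corollary}

\begin{proof}
For rational $s\in I$ one has $C_{1,s}(f-g)=C_{1,s}(f)-C_{1,s}(g)=0$. So the support of $f-g$ is not dense modulo $\Z$. By Corollary \ref{cor:crit}, it is finite modulo $\Z$.
\end{proof}

\begin{thebibliography}{WY26b}

\bibitem[BGT15]{BGT} J.~P. Bell, D.~Ghioca and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. \textbf{53} (2015), 313--328.

\bibitem[B\'ez89]{Bez} J.-P. B\'ezivin, \emph{Une g\'en\'eralisation du th\'eor\`eme de Skolem--Mahler--Lech}, Quart. J. Math. Oxford \textbf{40} (1989), 133--138.

\bibitem[Dwo60]{Dwo60} B.~Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

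\bibitem[Dwo83]{Dwo83} B.~Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. \textbf{105} (1983), 115--156.

\bibitem[Har80]{Har} D.~Harbater, \emph{Moduli of $p$-covers of curves}, Comm. Algebra \textbf{8} (1980), 1095--1122.

\bibitem[Kat86]{Kat} N.~M. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier \textbf{36} (1986), no.~4, 69--106.

\bibitem[Ked01]{Ked01} K.~S. Kedlaya, \emph{Power series and $p$-adic algebraic closures}, J. Number Theory \textbf{89} (2001), 324--339.

\bibitem[Ked17]{Ked17} K.~S. Kedlaya, \emph{On the algebraicity of generalized power series}, Beitr. Algebra Geom. \textbf{58} (2017), 499--527.

\bibitem[Lam86]{Lam} D.~Lampert, \emph{Algebraic $p$-adic expansions}, J. Number Theory \textbf{23} (1986), 279--284.

\bibitem[Loe96]{Loe} F.~Loeser, \emph{Principe de Boyarsky et $\mathcal D$-modules}, Math. Ann. \textbf{306} (1996), 125--157.

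\bibitem[Met00]{Met} C.~Methfessel, \emph{On the zeros of recurrence sequences with non-constant coefficients}, Arch. Math. \textbf{74} (2000), 201--206.

\bibitem[Poo93]{Poo} B.~Poonen, \emph{Maximally complete fields}, Enseign. Math. \textbf{39} (1993), 87--106.

\bibitem[Sch12]{Sch} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[WY25]{WY25} S.~Wang and Y.~Yuan, \emph{On the $p$-adic transcendence of $\sum_{k=1}^\infty p^{-1/p^k}$}, arXiv:2509.24609.

\bibitem[WY26a]{WY26a} S.~Wang and Y.~Yuan, \emph{$p$-adic Hahn series with sparse support}, arXiv:2607.06944.

\bibitem[WY26b]{WY26b} S.~Wang and Y.~Yuan, \emph{The order types of the supports of $p$-adic algebraic Hahn series}, arXiv:2610.13014.

\end{thebibliography}

\end{document}
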